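\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}

\title{Floer homology bounds the volume of almost alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $L$ be a link of non-zero determinant which is almost alternating, or more generally of Turaev genus one. We show that the rank of the Heegaard Floer homology of its branched double cover, and hence the rank of its Khovanov homology, is at least exponential in the hyperbolic volume of $L$. For the same branched covers we prove the Heegaard Floer Poincar\'e conjecture of Ozsv\'ath and Szab\'o, and we show that every infinite family of L-spaces of a fixed order comes from finitely many generalized solid tori. In particular, the quasi-alternating links of a given determinant in this class have finitely many branched double covers.
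\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a rational homology $3$-sphere $Y$, write $\rk Y=\dim\widehat{HF}(Y;\mathbb{F}_2)$. One always has $\rk Y\geq|H_1(Y;\Z)|$, and the manifolds attaining equality are the L-spaces. It is a basic open problem to say what small Floer homology forces on the topology of $Y$. The extreme case is the Heegaard Floer Poincar\'e conjecture of Ozsv\'ath and Szab\'o: if $\rk Y=1$, then $Y$ is a connected sum of Poincar\'e spheres, with either orientation. The conjecture holds for graph manifolds~\cite{BB} and reduces to the hyperbolic case~\cite{Ef,HRW}. In that case it is not even known whether $\rk Y$ bounds the volume.

More can be said when $Y$ comes from a special kind of diagram. Greene, Lewallen, and Vafaee~\cite{GLV} read off from a $(1,1)$-diagram whether a knot in $S^3$ or a lens space has L-space surgeries, and Lyu and Nie~\cite{LN} did the same in $S^1\times S^2$. All the resulting manifolds have Heegaard genus at most two. A family of unbounded genus is given by the branched double covers $\Sigma(L)$ of non-split alternating links. Here $\rk\Sigma(L)=\det L$ by~\cite{OS05}, and the following theorem, suggested by experiments of Dunfield, relates this number to geometry.

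\begin{thm}[Stoimenow~\cite{St}]
The volume of a hyperbolic alternating link $L$ is at most a universal constant times $\log\det L$.
\label{thm:St}
\end{thm}

For non-alternating links, Khovanov~\cite{Kh} suggested comparing the volume with the rank of Khovanov homology instead. Champanerkar, Kofman, and Purcell~\cite{CKP} conjectured that $\vol(S^3-K)<2\pi\log\operatorname{rank}\widetilde{Kh}(K)$ for every hyperbolic knot $K$.

\begin{defn}[cf.~\cite{Ad}]
A link diagram is \textit{almost alternating} if one crossing change makes it alternating. Let $\mathcal{A}$ be the set of links of non-zero determinant that are related by a sequence of Conway mutations to a link with an alternating or almost alternating diagram.
\end{defn}

\begin{rem}
By Armond and Lowrance~\cite{AL}, $\mathcal{A}$ contains every link of Turaev genus one and non-zero determinant. In particular it contains all Montesinos knots. So it contains knots of determinant one whose branched double covers have arbitrarily large Heegaard genus, and the determinant does not control the complexity of a link in $\mathcal{A}$.
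\end{rem}

Our main result is that Floer homology does control it. Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{thm}
Every $L\in\mathcal{A}$ is, up to mutation, a connected sum of links with diagrams having at most $100(\log_2\rk\Sigma(L)+2)$ twist regions in total. If $L$ is hyperbolic, then
\[
\vol(S^3-L)\leq 1000\,v_3\big(\log_2\rk\Sigma(L)+2\big)\leq 1000\,v_3\big(\log_2\dim\widetilde{Kh}(L;\mathbb{F}_2)+2\big).
\]
\label{thm:volume}
\end{thm}

Thus the conjectured inequality of~\cite{CKP} holds in $\mathcal{A}$, over $\mathbb{F}_2$ and up to the constants. We make no attempt to optimize them. The same method settles the case of rank one.

\begin{thm}
If $L\in\mathcal{A}$ and $\rk\Sigma(L)=1$, then $\Sigma(L)$ is $S^3$ or a connected sum of Poincar\'e spheres.
\label{thm:poincare}
\end{thm}

There can be infinitely many L-spaces with first homology of a given order. Following~\cite{RR,Gi}, call a rational homology solid torus a \textit{generalized solid torus} if all its non-longitudinal fillings are L-spaces. The exteriors of the L-space knots in $S^1\times S^2$ studied in~\cite{LN} are examples. The fillings at distance one from the longitude all have first homology of the same order. In $\mathcal{A}$, nothing else produces infinite families.

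\begin{thm}
Fix $D\geq1$, and let $\mathcal{Y}_D$ be the set of L-spaces $\Sigma(L)$ with $L\in\mathcal{A}$ and $\det L=D$.
\begin{enumerate}[(1)]
\item There is a finite list of generalized solid tori whose fillings include all but finitely many members of $\mathcal{Y}_D$.
\item If $D$ is square-free, then $\mathcal{Y}_D$ is finite.
\item Only finitely many members of $\mathcal{Y}_D$ are branched double covers of quasi-alternating links.
\end{enumerate}
\label{thm:finite}
\end{thm}

Greene~\cite{Gr1} conjectured that there are only finitely many quasi-alternating links of each determinant. Part~(3) proves this for $\mathcal{A}$ at the level of branched covers. Outside $\mathcal{A}$, we do not resolve any of the three conjectures mentioned above.

Removing the exceptional crossing from an almost alternating diagram leaves an alternating tangle. Its branched double cover is Floer simple, so by Rasmussen and Rasmussen~\cite{RR} the Floer homology of each filling is determined by the Turaev torsion. We express this torsion through the subset sums of the edges of the Tait graph. After an elementary simplification of the diagram, three disjoint cuts separate the ends of the exceptional edge. The key point is that distinct subset sums of the edges outside these cuts then give independent classes in Floer homology, however much cancellation occurs in the determinant.

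Section~\ref{sec:lower} proves this lower bound. Section~\ref{sec:twist} turns it into a bound on the number of twist regions and ends with the proof of Theorem~\ref{thm:volume}. Section~\ref{sec:Lspaces} contains the applications to L-spaces. The torsion is computed in Appendix~\ref{app:torsion}.

\section{Reduced diagrams give Floer classes}
\label{sec:lower}

Let $G$ be a connected plane graph with signed edges. Write $L(G)$ for the link with Tait graph $G$, and put $Y(G)=\Sigma(L(G))$. We use the following standard dictionary. Whitney flips of $G$ are mutations of $L(G)$, and they do not change $Y(G)$. The blocks of $G$ give connected summands, with loops and bridges giving unknots. The dual graph, with the same signs, gives the mirror link. We call a graph \textit{$2$-connected} if it has at least two edges, no loop, and no cut vertex.

Up to mirroring, an almost alternating diagram has a Tait graph $G$ with exactly one negative edge $e_0$. Let $s,t$ be its ends, let $\Gamma=G-e_0$, and let $E$ be the edge set of $\Gamma$. The \textit{length} of $\Gamma$ is the distance from $s$ to $t$ in $\Gamma$. Its \textit{width} is the least number of edges of $\Gamma$ whose removal separates $s$ from $t$. Duality exchanges length and width.

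\begin{defn}
The graph $G$ is \textit{reduced} if it is $2$-connected, $\Gamma$ has length at least $3$ and width at least $2$, and $\det L(G)\neq0$.
\end{defn}

Suppose $G$ is reduced, and orient its edges arbitrarily. A function $h$ on the vertices has a coboundary $dh$, whose value on an edge from $u$ to $v$ is $h(v)-h(u)$. Let $\mathcal{Z}\subset\Z^E$ be the group of cycles of $\Gamma$, and let $\mathcal{B}\subset\Z^E$ consist of the $dh$ with $h$ integer-valued and $h(s)=h(t)$. Put
\[
H=\Z^E/(\mathcal{Z}+\mathcal{B}).
\]
Let $p\in H$ be the class of a path from $s$ to $t$. Let $c\in H$ be the class of $dh$, where $h(t)-h(s)=1$. Put $\alpha=p-c$. For $F\subset E$, let $\sigma(F)$ be the number of distinct elements of $H$ of the form $\sum_{e\in Z}e$ with $Z\subset F$.

The aim of this section is the following estimate.

\begin{prop}
Let $G$ be reduced. Suppose $z\in\{0,\pm1\}^E$ represents $3c-k\alpha$ for some integer $k\geq0$, and that $z$ vanishes on $F\subset E$. Then
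\[
\rk Y(G)\geq\frac{\sigma(F)}{k+1}.
\]
\label{prop:lower}
\end{prop}

\subsection{Reducing a diagram}

It is convenient to allow an edge of a Tait graph to stand for a whole tangle.

\begin{obs}
Suppose a vertex $v$ has exactly three edges: a negative edge to $x$, a positive edge to $y$, and an edge to $w$ standing for a tangle. The strand joining the two single crossings passes over both or under both, so it can be slid across the tangle. This removes $v$ and its edges, and creates a negative edge $xw$, a positive edge $yw$, and an edge $xy$ standing for the same tangle in a rotated position. We call this the \textit{slide at $v$}. If the tangle is a single positive edge, the slide is the third Reidemeister move, and $xy$ is a single negative edge.
\label{obs:slide}
\end{obs}

The moves in the next proof are the untongue and untwirl moves used for diagrams of the unknot in~\cite{Ts,Mc}.

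\begin{lem}
Every $L\in\mathcal{A}$ is, up to mutation, a connected sum of alternating links with $2$-connected Tait graphs and at most one further link. The latter is $L(G)$ or its mirror image, for a reduced graph $G$.
\label{lem:reduce}
\end{lem}

\begin{proof}
All diagrams below are connected, since $\det L\neq0$. We induct on the number of edges of a Tait graph $G$ with one negative edge. After splitting off blocks, we may assume that $G$ is $2$-connected.

If $\Gamma$ has length $1$, then after a Whitney flip $e_0$ cancels a parallel edge by the second Reidemeister move, and the diagram becomes alternating. Width $1$ is the dual case. If length and width are both at least $2$ and one of them is at least $3$, then $G$ or its dual is reduced.

Suppose that both equal $2$. Choose a path $s,A,t$ in $\Gamma$ and a two-edge cut of $\Gamma$ separating $s$ from $t$. They share exactly one edge, which we may assume is $sA$. Let $b$ be the other edge of the cut, and let $X$ be the side containing $s$. If $b$ is incident to $s$, then $X=\{s\}$ by $2$-connectedness. Otherwise the subgraph spanned by $X$ is in series with $b$, and we reverse their order by a Whitney flip. In either case $s$ is now trivalent.

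On one side of the triangle $sAt$ no edge leaves $s$. Everything on that side is attached only at $A$ and $t$, so another flip makes the triangle a face. The slide at $s$ creates a negative edge $tA$, which cancels the positive edge $At$. The new graph has one negative edge, and two fewer edges than $G$.
\end{proof}

\subsection{The torsion}

Let $G$ be reduced. Regard $\Gamma$ as an electrical network of unit resistors, and let $C$ be its effective conductance between $s$ and $t$. Thus $C$ is the minimum of $\sum_{e\in E}dh(e)^2$ over real functions with $h(s)=0$ and $h(t)=1$. The minimizer $h^*$ is unique, and $dh^*$ is a flow of value $C$ from $s$ to $t$. Adding edges does not decrease $C$, and $C$ is at least the sum of the conductances of any edge-disjoint subnetworks.

Write $\kappa$ for the number of spanning trees. Kirchhoff's formulas give $C=\kappa(\Gamma)/\kappa(G/e_0)$ and $\det L(G)=|\kappa(G/e_0)-\kappa(\Gamma)|$. Hence
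\begin{equation}
\det L(G)=\frac{|C-1|}{C+1}\,\kappa(G).
\label{eq:det}
\end{equation}
The inner product with $dh^*$ vanishes on $\mathcal{Z}+\mathcal{B}$. It defines a homomorphism $\phi\colon H\to\R$ with $\phi(p)=1$ and $\phi(c)=C$.

Let $M$ be the branched double cover of the alternating tangle obtained by removing the crossing $e_0$. Let $T\subset H$ be the image of the cube $\{0,1\}^E$, and put
\[
S=\bigcup_{j\geq0}\big(T+j(p+c)\big).
\]
The next proposition is proved in Appendix~\ref{app:torsion}.

\begin{prop}
There is an isomorphism $H_1(M)\cong H$ carrying a basis of $H_1(\partial M)$ to $p,c$, with the following properties.
\begin{enumerate}[(1)]
\item $M(c)=Y(\Gamma)$, $M(p)=Y(G/e_0)$, and $M(\alpha)=Y(G)$.
\item $T$ contains exactly one element of each coset of $\Z(p+c)$.
\item Up to sign and translation, the Turaev torsion of $M$ is $\sum_{x\in S}[x]$.
\item $S+c\subset S$.
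\end{enumerate}
\label{prop:torsion}
\end{prop}

Here we use the same letters for the basis of $H_1(\partial M)$ and for its image.

\subsection{Sign changes}

Let $N$ be a rational homology solid torus with at least two L-space fillings. We need the following facts from~\cite{RR}, where the torsion of $N$ is expanded in the positive direction of a non-zero homomorphism $\phi\colon H_1(N)\to\R$.

\begin{thm}[\cite{RR}, Theorem 1.6 and Section 3]
The L-space slopes of $N$ are either all slopes other than the rational longitude, or the slopes in a closed interval. In the second case, each endpoint is represented by a boundary class whose image in $H_1(N)$ is $x-y$, where $y$ lies in the support of the torsion, $x$ does not, and $\phi(x-y)>0$. If a slope is interior to the set of L-space slopes, then the core of the corresponding filling is a Floer simple knot.
\label{thm:RR}
\end{thm}

Call $x\in H$ \textit{positive} if $x\in S+c$, \textit{negative} if $x\notin S$, and \textit{neutral} otherwise. An element is positive if its value under $\phi$ is large enough, and negative if that value is small enough. Since $\phi(\alpha)=1-C\neq0$, each coset of $\Z\alpha$ is a bi-infinite sequence. A \textit{sign change} is a pair $(x,x+j\alpha)$ with $j\geq1$, of which one member is positive, the other is negative, and all terms between them are neutral.

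The following form of the mapping cone formula is due to Rasmussen~\cite{Ra}; see also~\cite[Section 3]{RR}.

\begin{lem}
Over any field $\mathbb{F}_q$ of prime order, $\dim\widehat{HF}(Y(G))$ is the number of sign changes.
\label{lem:changes}
\end{lem}

\begin{proof}
The fillings $M(c)$ and $M(p)$ are branched double covers of non-split alternating links, so they are L-spaces~\cite{OS05}. By Proposition~\ref{prop:torsion}(4) and Theorem~\ref{thm:RR}, the slope $c$ is not an endpoint of the set of L-space slopes. So the core of $M(c)$ is Floer simple. The Euler characteristic of its knot Floer homology is $1-[c]$ times the torsion~\cite[Proposition 2.1]{RR}. Hence this homology has one generator in each grading in $S\setminus(S+c)$.

The slope $\alpha$ is an integral surgery on this core. In the mapping cone of~\cite{OS11}, in the form stated in~\cite[Section 2.3]{RR}, there are therefore one-dimensional spaces $A_x,B_x$ for $x\in H$, and maps
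\[
B_x\longleftarrow A_x\longrightarrow B_{x\pm\alpha}
\]
with a fixed choice of sign. The left map is non-zero exactly when $x$ is not negative. The right map is non-zero exactly when $x$ is not positive.

Thus the complex is a direct sum of finite zigzags of isomorphisms, one for each pair of consecutive non-neutral terms in a coset of $\Z\alpha$. If the two terms have the same sign, the zigzag has an even number of generators and is acyclic. Otherwise it has an odd number of generators and one-dimensional homology.
\end{proof}

In particular, whether $Y(G)$ is an L-space does not depend on the coefficients.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $Z\subset F$, let $w\in\{0,1\}^E$ be the indicator function of $Z\cup\{e:z(e)=-1\}$. Then $w+z\in\{0,1\}^E$. This gives $\sigma(F)$ distinct elements $x=[w]$ such that $x$ and $x+3c-k\alpha$ both lie in $T$.

For such an $x$, the element $x+c$ is positive. By Proposition~\ref{prop:torsion}(2), the element
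\[
(x+3c-k\alpha)-(p+c)=x+c-(k+1)\alpha
\]
is negative. So there is a sign change from negative to positive whose positive member is $x+c-j\alpha$ for some $0\leq j\leq k$. Each sign change arises in this way from at most $k+1$ elements $x$. Now apply Lemma~\ref{lem:changes}.
\end{proof}

\section{Many twist regions give many Floer classes}
\label{sec:twist}

Two edges of a $2$-connected plane graph $G$ are \textit{twist equivalent} if they are equal, form a cycle, or form a cut. Each equivalence class is a parallel class or a series class. Let $\mathrm{tw}(G)$ be the number of classes. If $G$ is reduced, then $e_0$ is alone in its class. If $G$ is reduced or has only positive edges, then Whitney flips gather the crossings of each class into a single twist region. We will establish the following bound.

\begin{prop}
If $G$ is reduced, then $\mathrm{tw}(G)\leq100(\log_2\rk Y(G)+2)$.
\label{prop:twist}
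\end{prop}

\subsection{Free sets of edges}

Call a set of edges \textit{free} if it contains no cycle of $G$ and no cut of $G$.

\begin{lem}
Let $G$ be a $2$-connected plane graph.
\begin{enumerate}[(1)]
\item If $F$ is free, then $\kappa(G)\geq2^{|F|}$. If moreover $G$ is reduced and $F\subset E$, then $\sigma(F)=2^{|F|}$.
\item A set of $n$ pairwise twist inequivalent edges has a free subset of size at least $n/9$. In particular, $\mathrm{tw}(G)\leq9\log_2\kappa(G)$.
\end{enumerate}
\label{lem:free}
\end{lem}

\begin{proof}
(1) Suppose that a vector $z$ with entries in $\{0,\pm1\}$ equals $i+dh$, where $i$ is an integral cycle and $h$ is integer-valued. Then $i(e)\,dh(e)\leq0$ for every edge $e$. The sum of these products is zero, since cycles are orthogonal to coboundaries. Therefore
\begin{equation}
\text{the supports of $i$ and $dh$ are disjoint subsets of the support of $z$.}
\label{eq:disjoint}
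\end{equation}
If $z$ is supported on a free set, it follows that $z=0$. So distinct subsets of $F$ have distinct sums modulo the cycles and coboundaries of $G$. This quotient group has order $\kappa(G)$. The same argument applies to $H$, since $\mathcal{Z}$ and $\mathcal{B}$ consist of the cycles and coboundaries of $G$ that vanish on $e_0$.

(2) The given edges form a simple planar graph. By Euler's formula, a spanning forest of this graph contains at least a third of them. The duals of the edges of this forest again form a simple planar graph, so at least a third of those contain no dual cycle. The corresponding edges of $G$ form a free set.
\end{proof}

\subsection{Short paths}

For the rest of the section $G$ is reduced. A \textit{short path} is a path of length $3$ from $s$ to $t$ in $\Gamma$. There may be none.

\begin{lem}
There are four vectors $z_0,\dots,z_3\in\{0,\pm1\}^E$, each representing $3c$, such that every edge of $\Gamma$ that lies on no short path is a zero of some $z_j$.
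\label{lem:levels}
\end{lem}

\begin{proof}
Let $\rho$ be the distance in $\Gamma$, and let $z_j=dh_j$, where
\[
h_j(v)=\max\big(3-\rho(v,t),\ \min(j,\rho(s,v))\big).
\]
The function $h_j$ changes by at most $1$ along each edge. Since $\rho(s,t)\geq3$, we have $h_j(s)=0$ and $h_j(t)=3$. Moreover $h_j(v)=j$ whenever $j$ lies in the non-empty interval
\[
J_v=[3-\rho(v,t),\,\rho(s,v)]\cap[0,3].
\]
If no $z_j$ vanishes on an edge $uv$, then $J_u$ and $J_v$ are disjoint. Say $J_u$ lies to the left. Then $\rho(s,u)<3-\rho(v,t)$, so the edge lies on a short path.
\end{proof}

The edges on short paths need a different argument. A \textit{fan of size $n$} consists of an edge $e=sA$ and two-edge paths $A,B_j,t$ through distinct vertices $B_1,\dots,B_n$. We use the same word when the roles of $s$ and $t$ are exchanged.

\begin{lem}
If $\Gamma$ contains a fan of size $n$, then $n\leq10\log_2\rk Y(G)+30$.
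\label{lem:fan}
\end{lem}

\begin{proof}
Put $r=\log_2\rk Y(G)$. The edges $AB_1,\dots,AB_n$ of the fan form a star, and their ends remain connected through $e$, $e_0$, and the edges $B_jt$ when the star is removed. So they form a free set. Let $\rho'$ be the distance in $\Gamma-e$, and put $m=\rho'(s,t)$. This is finite, since $\Gamma$ has width at least $2$. We will use that $j+1\leq2^{j/2+1}$ for $j\geq0$.

Suppose first that $n\geq5m$. A path of length $m$ from $s$ to $t$ in $\Gamma-e$ shares no edge with at least $4m$ of the two-edge paths of the fan. Hence
\[
C\geq\frac1m+\frac{2m}{2m+1}\geq1+\frac1{2m}.
\]
By~\eqref{eq:det} and Lemma~\ref{lem:free},
\[
\rk Y(G)\geq\det L(G)\geq\frac{\kappa(G)}{4m+1}\geq\frac{2^n}{n}.
\]
So $n\leq2r+2$.

Now suppose that $n<5m$. Put $k=\lfloor n/5\rfloor-3$. We may assume that $k\geq0$, and we have $k+3\leq m$. Define
\[
h(v)=\max\big(0,\ k+3-\rho'(v,t)\big).
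\]
Since $A$ is not adjacent to $t$, the values of $h$ at $s,A,B_j,t$ are $0,k+1,k+2,k+3$. On every edge other than $e$ we have $|dh|\leq1$. Let $i$ be the sum of the $k$ paths $s,A,B_j,t$ with $j\leq k$, and put $z=dh-i$. Then $z\in\{0,\pm1\}^E$, it vanishes on $AB_1,\dots,AB_k$, and it represents
\[
(k+3)c-kp=3c-k\alpha.
\]
Proposition~\ref{prop:lower} gives $\rk Y(G)\geq2^k/(k+1)$. So $k\leq2r+2$, and $n\leq5k+19\leq10r+29$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Again put $r=\log_2\rk Y(G)$. Let $\Delta$ be the simple bipartite graph formed by the middle edges of the short paths.

If $\Delta$ has four pairwise disjoint edges, then there are four edge-disjoint short paths, and $C\geq4/3$. By~\eqref{eq:det}, $\kappa(G)\leq7\det L(G)$. Lemma~\ref{lem:free} then gives $\mathrm{tw}(G)\leq9(r+3)$.

Otherwise K\"onig's theorem provides at most three vertices meeting all edges of $\Delta$. A vertex of degree $n$ in $\Delta$ gives a fan of size $n$. By Lemma~\ref{lem:fan}, the short paths therefore pass through at most $5+3(10r+30)$ vertices. Their union is a bipartite planar graph, so its edges lie in at most $60r+190$ parallel classes.

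Let $n'$ be the number of twist classes containing an edge of $\Gamma$ that lies on no short path, and choose such an edge from each. By Lemma~\ref{lem:levels}, some $z_j$ vanishes on at least $n'/4$ of the chosen edges. By Lemma~\ref{lem:free}, these include a free set of size at least $n'/36$. Proposition~\ref{prop:lower} with $k=0$ gives $n'\leq36r$. Counting also the class of $e_0$, we get $\mathrm{tw}(G)\leq96r+191$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Decompose $L$ as in Lemma~\ref{lem:reduce}. An alternating summand with Tait graph $G'$ has $\rk Y(G')=\kappa(G')$, so Lemma~\ref{lem:free} gives $\mathrm{tw}(G')\leq9\log_2\rk Y(G')$. Proposition~\ref{prop:twist} applies to the remaining summand, if there is one. Since $\rk$ is multiplicative under connected sum, the first assertion follows.

If $L$ is hyperbolic, then its mutants are hyperbolic and have the same volume~\cite{Ru}. So only one summand is non-trivial. By the bound of Lackenby, Agol, and Thurston~\cite{La}, a hyperbolic link with a diagram having $n$ twist regions has volume at most $10v_3n$. This gives the first inequality. The second is the bound $\rk\Sigma(L)\leq\dim\widetilde{Kh}(L;\mathbb{F}_2)$ of~\cite{OS05}.
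\end{proof}

\section{L-spaces of a given order}
\label{sec:Lspaces}

We now apply the results above to L-spaces.

\subsection{Homology spheres}

Suppose that a Tait graph is series-parallel, and that each of its edges stands for an arborescent tangle. Then its link is arborescent, so its branched double cover is a connected sum of graph manifolds. By Boileau and Boyer~\cite{BB}, the only prime graph manifolds of rank one are $S^3$ and the Poincar\'e sphere. It therefore suffices to show that rank one forces arborescence.

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
A $2$-connected graph has more than one spanning tree, so Lemma~\ref{lem:reduce} yields no alternating summands. We may assume that $L=L(G)$ with $G$ reduced.

\vspace{6pt}

\textbf{Claim.} Every edge of $\Gamma$ lies on a short path, $C<1$, and $\Gamma$ has width $2$.

\begin{proof}[Proof of the claim]
A single edge is a free set. If some edge of $\Gamma$ lay on no short path, Lemma~\ref{lem:levels} and Proposition~\ref{prop:lower} would give $\rk Y(G)\geq2$.

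Since $Y(G)$ is a homology sphere, $H=\Z\alpha$. This sequence has just one sign change. The proof of Proposition~\ref{prop:lower}, applied to $z_0$, shows that it goes from negative to positive. Hence $\phi(\alpha)>0$, that is, $C<1$.

If the width were at least $3$, then Menger's theorem would give three edge-disjoint paths from $s$ to $t$. Their sum has entries in $\{0,\pm1\}$, so there would be an $x\in T$ with $x+3p\in T$. Then $x+c$ is positive, whereas the later term $x+c+2\alpha=(x+3p)-(p+c)$ is negative. This is impossible.
\end{proof}

So the vertices of $\Gamma$ other than $s,t$ are of two kinds: neighbors of $s$, denoted by the letter $A$, and neighbors of $t$, denoted by the letter $B$. Every edge is a \textit{first} edge $sA$, a \textit{middle} edge $AB$, or a \textit{last} edge $Bt$. Fix a two-edge cut $\{e,f\}$ of $\Gamma$ separating $s$ from $t$. Every short path contains exactly one of $e,f$. Up to exchanging $s$ and $t$, there are four cases.

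\vspace{6pt}

\textbf{Two middle edges.} There are no other middle edges, so $G$ is series-parallel.

\vspace{6pt}

\textbf{A first edge and a last edge.} Write $e=sA_1$ and $f=B_1t$. Then $A_1$ is not adjacent to $B_1$. The short paths through $e$ and those through $f$ form two series-parallel networks meeting only at $s,t$. So $G$ is series-parallel.

\vspace{6pt}

\textbf{A first edge and a middle edge.} Write $e=sA_1$ and $f=A_2B_1$. Then $A_1\neq A_2$, and these are the only neighbors of $s$ in $\Gamma$. Moreover, $e$ is the only first edge at $A_1$, and $f$ is the only middle edge at $A_2$. Regard the edges at $A_2$ as one arborescent tangle joining $s$ to $B_1$. Regard the edges at the vertices $B\neq B_1$ as one joining $A_1$ to $t$. The slide at $s$ leaves a graph on the three vertices $A_1,B_1,t$, so the link is arborescent.

\vspace{6pt}

\textbf{Two first edges.} Write $e=sA_1$ and $f=sA_2$. These are the only first edges. If $A_1=A_2$, or if no vertex $B$ is adjacent to both, then $G$ is series-parallel. Two vertices $B,B'$ adjacent to both would give a $K_{3,3}$ in $G$, with parts $\{A_1,A_2,t\}$ and $\{s,B,B'\}$. So we may assume that there is exactly one such vertex $B_0$.

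The other vertices $B$ adjacent to $A_i$ form a series-parallel network $P_i$ joining $A_i$ to $t$. If some $P_i$ is empty, the slide at $s$ finishes the proof as in the previous case. Suppose both are non-empty. Then $P_i$ is either a single path of two edges, of conductance $1/2$, or it has conductance at least $2/3$.

Let $q$ be the number of edges $B_0t$. Consider the network with one edge $A_iB_0$ for each $i$, in which both $P_i$ have conductance $\gamma$. By symmetry, its conductance is $2g/(g+1)$, where $g=\gamma+q/(q+2)$. This equals $1$ for $(\gamma,q)=(1/2,2)$ and for $(\gamma,q)=(2/3,1)$. Since $C<1$, monotonicity shows that $q=1$ and that one of the $P_i$, say $P_2$, is a single path of two edges.

We now make three moves. First slide at $s$. This creates a positive edge $A_1A_2$ and negative edges $A_1t$ and $A_2t$. The last of these combines with $P_2$ into the rational tangle $\frac12-1=-\frac12$. Redraw that tangle as two negative edges $A_2t'$ and $t't$ in series.

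Next slide at $A_2$, regarding the edges $A_2B_0$ as one tangle. The vertices are now $A_1,B_0,t,t'$. Apart from arborescent tangles incident to $A_1$, there are just three single edges: $t'B_0$ and $t't$ are negative, and $B_0t$ is positive.

These three edges bound a face, and the third Reidemeister move replaces them by a star with a new center. The result consists of three paths from this center to $A_1$. It is series-parallel, so the link is arborescent.
\end{proof}

\subsection{Infinite families}

Choose a parallel class of positive edges in a reduced graph, and let $G_m$ be obtained by giving this class $m\geq1$ edges. We call $(G_m)$ a \textit{twist family} if $\det L(G_m)$ is independent of $m$ and each $G_m-e_0$ has conductance less than $1$.

In a twist family, contracting the chosen class gives a link of determinant zero. Let $N$ be the branched double cover of the tangle complementary to the class. Then the contraction slope is the rational longitude of $N$, and the $Y(G_m)$ are fillings of $N$ at distance one from it.

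\begin{prop}
Fix $R$. Up to Whitney flips, all but finitely many reduced graphs with $\rk Y(G)\leq R$ lie in a finite number of twist families.
\label{prop:families}
\end{prop}

\begin{proof}
We first bound the size $n$ of a series class. A cycle through one of its edges contains all of them. So if $n\geq4$, none of them lies on a short path, and some $z_j$ vanishes on a set $F$ of at least $n/4$ of them. Orient the class along a cycle of $G$; changing orientations does not affect $\sigma(F)$. The sum of a non-empty proper subset of the class is not a coboundary, and its support contains no cycle. By~\eqref{eq:disjoint}, it is non-zero in $H$. A chain of subsets of $F$ now shows that $\sigma(F)\geq|F|$. So $n\leq4R$ by Proposition~\ref{prop:lower}.

Together with Proposition~\ref{prop:twist}, this shows that, up to flips, our graphs are obtained from finitely many graphs by varying the sizes of parallel classes. It suffices to show that every infinite sequence of distinct such graphs has a subsequence in one twist family. Pass to a subsequence in which the underlying graph is fixed, the sizes $m_1,\dots,m_l$ of some $l\geq1$ classes tend to infinity, and the other sizes are constant.

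Along this sequence $\kappa(G)\to\infty$, so $C\to1$ by~\eqref{eq:det}. By monotonicity, $C\leq1$ for all positive real values of $m_1,\dots,m_l$, viewed as conductances. Hence the polynomial
\[
\delta(m_1,\dots,m_l)=\kappa(G/e_0)-\kappa(\Gamma)
\]
is non-negative on the positive orthant. It has degree at most one in each variable, so its coefficients are non-negative. It is bounded along our sequence, so it is a constant, and this constant is positive. In particular $C<1$ throughout.

It remains to show that $l=1$. Suppose $e,f$ are edges of two different varying classes. Since $\delta$ is constant, the networks $\Gamma/e$, $\Gamma/f$, and $\Gamma/\{e,f\}$ all have conductance $1$. The minimizing function $h$ for the last network is therefore also the minimizer for the other two. So there are real numbers $a,b$ for which $dh+ae$ and $dh+bf$ are both unit flows from $s$ to $t$ in $\Gamma$. Their difference is a cycle, and $e,f$ are not parallel, so $a=b=0$. Thus $dh$ itself is a unit flow, and $C=1$. This is a contradiction.
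\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A $2$-connected graph has at least as many spanning trees as edges. So there are finitely many possibilities for the alternating summands in Lemma~\ref{lem:reduce}. By Proposition~\ref{prop:families}, it is enough to consider the manifolds $Y'\#\pm Y(G_m)$, where $Y'$ is a fixed L-space and $(G_m)$ is one twist family in which infinitely many $Y(G_m)$ are L-spaces. Let $N$ be as above.

(1) The L-space slopes of $N$ accumulate at its rational longitude, which is not an L-space slope. By Theorem~\ref{thm:RR}, $N$ is a generalized solid torus. Hence so is $Y'\#\pm N$.

(2) By Theorem~\ref{thm:RR}, the core $K\subset Y(G_m)$ of the filling is Floer simple. Ni and Wu~\cite{NW} proved that a Floer simple knot in an L-space minimizes the rational genus in its homology class. So if $K$ is null-homologous, it is the unknot, and all the $Y(G_m)$ are homeomorphic.

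Since the rational longitude is a framing of $K$, the linking form vanishes on the subgroup generated by $[K]$. The square of the order of $[K]$ therefore divides $D$. If $D$ is square-free, then $K$ is null-homologous.

(3) Greene and Watson~\cite{GW} showed that the correction terms of the branched double cover of a quasi-alternating link are bounded in terms of the determinant. Correction terms are additive under connected sum. So it suffices to show that either $K$ is null-homologous or the correction terms of $Y(G_m)$ are unbounded along every subsequence.

Let $e$ be an edge of the varying class. For a cycle $i$ of $G_m$, let $b(i)$ be the total flow through this class, and put
\[
Q(i)=\sum_{f\neq e_0}i(f)^2-i(e_0)^2.
\]
A flow of value $a$ through a network of conductance $C$ has energy at least $a^2/C$, with equality only for the electrical current. So $Q$ is positive definite. By~\cite{GL}, $\pm Y(G_m)$ bounds a $4$-manifold with intersection form $Q$. By~\cite{OS03}, every characteristic covector $\chi$ satisfies
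\begin{equation}
\operatorname{rank}Q-|\chi|^2\leq4\max_{\mathfrak{s}}|d(Y(G_m),\mathfrak{s})|.
\label{eq:d}
\end{equation}

Let $Q_0$ be obtained from $Q$ by omitting the varying class. It is a form on the cycles of $G_1$, and $Q(i)\geq Q_0(i)+b(i)^2/m$. Since $\Gamma/e$ has conductance $1$, the form $Q_0$ is positive semidefinite, and its kernel is spanned by a primitive integral cycle $u$. On $\Gamma$ we have $u=dh+ne$ with $h$ integer-valued, where $n=b(u)$, and the value $j$ of this flow equals $h(t)-h(s)$. We have $n\neq0$ because $C\neq1$, and we may take $n>0$.

In $H$ this reads $ne=j\alpha$. The class of $K$ in $H_1(Y(G_m))=H/\Z\alpha$ is that of the contraction slope, which is $\pm e$ by~\eqref{eq:labels}. So if $n=1$, then $K$ is null-homologous.

Suppose $n\geq2$. The values of $u$ off the varying class have greatest common divisor $1$, and their sum is even because $Q_0(u)=0$. So we can choose odd integers $\epsilon_f$ on these edges with $\sum\epsilon_fu(f)=2$. Then $\chi(i)=\sum\epsilon_fi(f)-b(i)$ is characteristic. Write $\chi=(2/n-1)b+\eta$. The functional $\eta$ vanishes on $u$, so $2\eta-Q_0$ is bounded above, independently of $m$. Taking the maximum over real cycles,
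\[
|\chi|^2=\max_i\big(2\chi(i)-Q(i)\big)\leq m(1-2/n)^2+O(1).
\]
Since $\operatorname{rank}Q=m+O(1)$, the left side of~\eqref{eq:d} tends to infinity with $m$.
\end{proof}

\begin{rem}
The hypothesis in part~(2) cannot be dropped. If $\Gamma$ consists of three parallel classes of sizes $2,2,m$ in series, then the $Y(G_m)$ with $m\geq2$ are distinct prism manifolds with first homology of order $4$. Here $N$ is the twisted $I$-bundle over the Klein bottle.
\end{rem}

Our arguments use the single exceptional crossing in an essential way, since they rest on the Floer simplicity of $M$. The statement of Theorem~\ref{thm:finite}(2), however, makes sense for all $3$-manifolds, and we expect it to hold in that generality.

\begin{conj}
For each square-free $D$, there are only finitely many prime L-spaces with first homology of order $D$.
\end{conj}

\appendix
\section{The torsion of an alternating tangle}
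\label{app:torsion}

This appendix proves Proposition~\ref{prop:torsion}. For closed manifolds, orientations of the Tait graph appear in Greene's description of $\mathrm{Spin}^c$ structures on branched double covers~\cite{Gr2}. Their equivalence under reversal of cycles and cuts was studied by Gioan~\cite{Gio}. What follows is a relative version of these ideas.

\subsection{Homology}

Cut the tangle diagram at its undercrossings. This leaves $|E|+2$ over-arcs $a_0,\dots,a_{|E|+1}$. They form a trivial tangle in a ball, whose branched double cover is a handlebody of genus $|E|+1$. Its fundamental group is freely generated by the lifts $x_j$ of the products of the meridians of $a_j$ and $a_0$, for $j\geq1$. Put $x_0=1$.

Each underpass is a ball containing one trivial arc, attached along a twice-marked disk. It lifts to a $2$-handle. If $a_j$ is the over-arc and $a_i,a_k$ are the under-arcs, the relator is
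\begin{equation}
x_ix_j^{-1}x_kx_j^{-1}.
\label{eq:relator}
\end{equation}
This is a handle decomposition of $M$.

Each segment of the diagram between consecutive crossings or endpoints borders one vertex $v$ and one face $f$ of $G$. Label it by the class $[v,f]=[x_j]\in H_1(M)$ of the over-arc containing it. Let $e\in E$ run from $u$ to $v$, with faces $f$ on its left and $f'$ on its right. The tangle is alternating, so after a reflection we may assume that the over-strand always joins $(u,f)$ to $(v,f')$. The relations at $e$ say that there is a class $g_e$ with
\begin{equation}
[v,f]-[u,f]=[v,f']-[u,f']=[u,f]-[u,f']=[v,f]-[v,f']=g_e.
\label{eq:labels}
\end{equation}
In words, moving forward along $e$ adds $g_e$, and crossing $e$ from left to right subtracts $g_e$.

The classes $g_e$ determine all labels. The only relations among them are that the total change around each interior region of the tangle diagram vanishes. These regions are the faces of $G$ not incident to $e_0$, which give generators of $\mathcal{Z}$, and the vertices other than $s,t$, which give generators of $\mathcal{B}$. So $e\mapsto g_e$ is an isomorphism $H\to H_1(M)$.

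Up to a common translation, the four endpoints of the tangle are labeled $0$ and $-c$ on the left and right of $s$, and $p$ and $p-c$ on the left and right of $t$. An arc in the upper half of the boundary sphere joining two endpoints lifts to a curve whose class is the difference of their labels. The two smoothings of $e_0$ therefore correspond to the classes $c$ and $p$, which come from a basis of $H_1(\partial M)$. The positive crossing corresponds to $p+c$, and the negative crossing to $p-c$. This proves part~(1).

\subsection{The cube}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}(2)--(4)]
We first show that $T$ meets each coset of $\Z(p+c)$ at most once. Otherwise some $z\in\{0,\pm1\}^E$ represents $j(p+c)$ with $j>0$. So $z=i+dh$, where $i$ is an integral flow of value $j$ from $s$ to $t$, and $h$ is integer-valued with $h(t)-h(s)=j$. Let $n$ be the number of edges of $\Gamma$ leaving the set $\{v:h(v)\leq h(s)\}$, and orient them outward. On these edges $i$ sums to $j$, and $dh$ sums to at least $n$. But $z$ sums to at most $n$, a contradiction.

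Next consider the abelianized Fox matrix of the presentation~\eqref{eq:relator}. In the relator for $e$, the class of $x_ix_j^{-1}$ is $\pm e$. So every entry in the row of $e$ is an integral combination of $1$ and $[\pm e]$, with the same sign throughout the row. Every maximal minor is therefore supported in a translate of $T$.

Number the arcs so that $a_0$ and $a_1$ contain the endpoints labeled $-c$ and $p$. Then $[x_1]=p+c$. Let $\tau$ be the Turaev torsion of $M$. Up to sign and translation, the minor omitting the column of $x_1$ equals $(1-[p+c])\tau$; see~\cite[Chapter II]{Tu}.

When $\tau$ is expanded in the positive direction of $\phi$, its coefficients are $0$ where $\phi$ is small enough and $1$ where $\phi$ is large enough~\cite[Proposition 2.2]{RR}. So the coefficients of $(1-[p+c])\tau$ sum to $1$ on every coset of $\Z(p+c)$. Its support lies in a translate of $T$, which meets each coset at most once. Hence $T$ meets each coset exactly once, and up to translation
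\[
(1-[p+c])\,\tau=\sum_{x\in T}[x].
\]
This proves (2) and (3).

For (4), let $w\in\{0,1\}^E$. Direct each edge $e$ forward if $w(e)=0$ and backward if $w(e)=1$. Adding to $w$ any set of edges, taken with these directions, gives another point of the cube. If there is a directed path from $t$ to $s$, then $[w]-p\in T$, and so
\[
[w]+c=([w]-p)+(p+c)\in S.
\]
Otherwise let $h$ be the indicator function of the set of vertices reachable from $t$. This set does not contain $s$, and all edges on its boundary point into it. So $w+dh$ lies in the cube, and $[w]+c\in T$. In both cases $[w]+c\in S$. Thus $T+c\subset S$, and (4) follows.
\end{proof}

\end{document}
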